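\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\rev}[1]{#1^{\mathrm{rev}}}
\newcommand{\occ}{\mathrm{occ}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\cv}{\mathrm{cv}}
\newcommand{\grl}{g_{rl}}

\title{Near-Optimal Counting on General Run-Length Grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show how to count the occurrences of a pattern of length $m$, in a text of
length $n$ given by any run-length context-free grammar, in time
$O(m+\min(m,\log n)\log^\epsilon n)$ and space linear in the grammar size, for
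any constant $\epsilon>0$. The best previous time was $O(m\log^{2+\epsilon}n)$
on general grammars [Navarro and Pacheco, CPM 2025], and
$O(m+\log^{2+\epsilon}n)$ on specially built ones. With
$O(\delta\log^\epsilon n)$ further words, where $\delta$ is the substring
complexity of the text, we count in optimal time $O(m)$. This gives optimal
counting time within $\delta$-optimal space whenever
$\delta\le n/2^{\log^\epsilon n}$.
\end{abstract}

\section{Introduction}

A repetitive text $T[1\dd n]$ can be stored as a small context-free grammar
(CFG) that generates it and nothing else \cite{KY00}. Run-length context-free
grammars (RLCFGs) \cite{NIIBT16} also admit rules $A\to B^s$ at constant cost,
and can be asymptotically smaller. In particular, every text over an alphabet of
size $\sigma$ has an RLCFG of size $O(D)$, where
\[
  D=\delta\log\frac{n\log\sigma}{\delta\log n}
\]
and $\delta$ is the substring complexity of $T$. As a function of $n$, $\sigma$
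and $\delta$, this space is optimal for any representation of the text
\cite{KNP23}. A given RLCFG, of size $\grl$, may of course be much smaller
than $D$.

We study the problem of \emph{counting} the occurrences of a pattern
$P[1\dd m]$ in $T$ within $O(\grl)$ space. Navarro \cite{Nav19} solved it for
CFGs, and Christiansen et al.~\cite{CEKNP20} reduced his time to
$O(m\log^{2+\epsilon}n)$. Navarro and Pacheco \cite{NP25} then reached the same
bound, more precisely $O(m\log n+m\log^{2+\epsilon}\grl)$, on every RLCFG.

Better times are known only when the index builds its own grammar by locally
consistent parsing. Christiansen et al.~\cite{CEKNP20} obtained in this way time
$O(m+\log^{2+\epsilon}n)$, and Kociumaka et al.~\cite{KNO24} obtained that time
in $O(D)$ space. Both reach the optimal time $O(m)$ if the space is multiplied
by a logarithmic factor. These indexes gain nothing from a smaller grammar, when
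one is available.

In this paper we improve on both lines of work. Given any RLCFG and any constant
$\epsilon>0$, we build an index of $O(\grl)$ words that counts in time
\[
  O(m+\min(m,\log n)\log^\epsilon n)
\]
(Theorem~\ref{thm:main}). This time is always in $O(m\log^\epsilon n)$ and in
$O(m+\log^{1+\epsilon}n)$, so it is optimal for $m\ge\log^{1+\epsilon}n$. A
second index counts in time $O(m)$ for all $m$, using
$O(\grl+\delta\log^\epsilon n)\subseteq O(\grl\log^\epsilon n)$ words
(Theorem~\ref{thm:opt}). Both are built in $O(n\log n)$ expected time, like the
index of Navarro and Pacheco. Their answers are always correct and their query
times hold in the worst case. Table~\ref{tab:results} compares the bounds. As an
application, we speed up the search for frequent maximal exact matches.

\begin{table}[t]
\centering
\small
\begin{tabular}{llll}
\hline
Source & Grammar & Space & Counting time\\
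\hline
Navarro and Pacheco \cite{NP25} & any & $O(\grl)$
  & $O(m\log n+m\log^{2+\epsilon}\grl)$\\
Kociumaka et al.\ \cite{KNO24} & their own & $O(D)$
  & $O(m+\log^{2+\epsilon}n)$\\
Kociumaka et al.\ \cite{KNO24} & their own & $O(D\log D)$ & $O(m)$\\
\hline
Theorem~\ref{thm:main} & any & $O(\grl)$
  & $O(m+\min(m,\log n)\log^\epsilon n)$\\
Theorem~\ref{thm:opt} & any & $O(\grl+\delta\log^\epsilon n)$ & $O(m)$\\
\hline
\end{tabular}
\caption{Counting indexes. In the last two rows one can always choose a grammar
with $\grl=O(D)$.}
\label{tab:results}
\end{table}

Our main idea is that counting can benefit from local consistency even when the
grammar has none. We write the number of occurrences as a signed sum of
$O(\grl)$ terms, most of which count the occurrences that cross some text
position. By inclusion--exclusion, that position can be moved to the adjacent
boundaries of a locally consistent parsing of $T$, at the price of a constant
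number of new terms. The parsing is then discarded, and only a few ways of
cutting $P$ need to be tried. The second idea is that the remaining range sums
matter only for patterns of polylogarithmic length. For those patterns the
ranges come from shallow tries, on which sums are faster than on general grids.

\section{Basic Concepts}

We use the RAM model with words of $\Theta(\log n)$ bits, and measure space in
words. Logarithms are in base 2. Static dictionaries are implemented with
perfect hashing. We fix a constant $0<\eta\le 1/8$, to be chosen in terms of
$\epsilon$, and define
\[
  b=\max(2,\lceil\log^\eta n\rceil).
\]
Note that $\log\log n=O(b)$ and $b^8=O(\log n)$.

\subsection{Strings}

Strings are over the alphabet $[1\dd\sigma]$, with $2\le\sigma\le n^{O(1)}$. We
write $S(a\dd e]$ for $S[a+1]\cdots S[e]$. Thus a \emph{position}
$i\in[0\dd|S|]$ denotes the gap after the first $i$ symbols of $S$. The reverse
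of $S$ is $\rev{S}$, and $S^\infty$ is the infinite string $SSS\cdots$. If $d_k$
is the number of distinct substrings of length $k$ in $T$, the \emph{substring
complexity} of $T$ is $\delta=\max_k d_k/k$.

The pattern $P[1\dd m]$ will be clear from the context, and we assume $m\le n$.
We write $\occ(S)$ for the number of occurrences of $P$ in $S$. A \emph{cut} is
a position $q\in[1\dd m-1]$ of $P$. It splits the pattern into $R_q=P(0\dd q]$
and $Q_q=P(q\dd m]$.

In the compact trie of a set of strings, the nodes are the root, the branching
points, and the ends of the strings. The \emph{locus} of a string $Q$ is the
highest node whose string has $Q$ as a prefix, if there is one.

\subsection{Periods of strings}

An integer $p\ge1$ is a \emph{period} of $S$ if $S[i]=S[i+p]$ for all
$1\le i\le|S|-p$. The shortest one, $p(S)$, is found in linear time \cite{CR02}.
A string is \emph{primitive} if it is not a power of a shorter string; in that
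case all its rotations are different. The prefix $S(0\dd p(S)]$ is primitive,
and we call its lexicographically least rotation the \emph{root} of $S$. It is
also found in linear time \cite{Duv83}. If $\rho$ is the root of $S$, then $S$
occurs in $\rho^\infty$. If moreover $|S|\ge2|\rho|$, then $\rho$ occurs in $S$.

\begin{lemma}\label{lem:root}
Let $\rho$ be a root and let $S$, with $|S|\ge2|\rho|$, occur in $\rho^\infty$.
Then $\rho$ is the root of $S$, and the starting positions of $S$ in
$\rho^\infty$ form exactly one residue class modulo $|\rho|$.
\end{lemma}
\begin{proof}
Both $p(S)$ and $|\rho|$ are periods of $S$, and $p(S)\le|\rho|\le|S|/2$. By the
Periodicity Lemma \cite{FW65}, $p(S)$ divides $|\rho|$. The prefix
$S(0\dd|\rho|]$ is a rotation of $\rho$, hence primitive, so $p(S)=|\rho|$. The
last claim holds because the rotations of $\rho$ are different.
\end{proof}

\subsection{Karp--Rabin signatures and prefix searches}

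A Karp--Rabin function \cite{KR87} is
$\phi(S)=\sum_i S[i]\,\xi^{i-1}\bmod\mu$, for a prime $\mu=n^{O(1)}$. In
$O(n\log n)$ expected time one finds such a function with no collisions between
substrings of $T$ whose common length is a power of two \cite{BGSV14}. As usual,
the \emph{signature} $\kappa(S)$ consists of $|S|$ and the values of $\phi$ on
the prefix and the suffix of $S$ of length $2^{\lfloor\log|S|\rfloor}$. We
regard it as an integer of $O(\log n)$ bits. Distinct substrings of $T$ have
distinct signatures.

Given the powers $\xi^{\pm i}$ for $i\le|S|$, the signature of a substring of
$S$ is computed in constant time from the values of $\phi$ on $O(1)$ prefixes of
$S$. Every query starts by computing these powers for $i\le m$, and $\phi$ on
all the prefixes of $P$, in $O(m)$ time. We use signatures for \emph{weak prefix
searches}.

\begin{lemma}[\cite{BBPV10}; see also \cite{BEGV18,CEKNP20}]\label{lem:weak}
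The compact trie of $N$ substrings of $T$ can be stored in $O(N)$ words so that,
given constant-time access to a string $Q$ and to the signatures of its
prefixes, a node is returned in time $O(1+\log|Q|)$. If $Q$ has a locus, the
node returned is the locus; otherwise it is arbitrary.
\end{lemma}

This structure hashes $O(1)$ keys per node. It is built in $O(N\log N)$ expected
time once $T$ has been preprocessed, in $O(n\log n)$ time, for constant-time
signatures and lexicographic comparisons of substrings.

\subsection{Range reporting on grids}

\begin{lemma}[\cite{CLP11}; construction in \cite{BP16}]\label{lem:report}
A set of $N$ points on an $N\times N$ grid can be stored in $O(N)$ words, built
in $O(N\log N)$ expected time, so that the $k$ points in an orthogonal range are
reported in time $O((1+k)\log^\eta N)$.
\end{lemma}

We will always have $N=O(n)$, so this time is $O((1+k)\,b)$. Predecessor queries
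on a subset of $[1\dd N]$ take time $O(\log\log N)\subseteq O(b)$, with space
and expected construction time linear in the size of the sorted subset
\cite{Wil83}.

\subsection{Run-length grammars and parse trees}

An RLCFG has one rule per nonterminal, either $A\to\alpha$ for a string $\alpha$
of symbols, or $A\to B^s$ for a symbol $B$. Its size $\grl$ adds $|\alpha|$ for
each rule of the first kind and $2$ for each rule of the second kind. We assume
$\grl=O(n)$. It holds that $\delta=O(\grl)$ \cite{KNP23}. The string generated
by a symbol $A$ is $\exp(A)$, and $|A|=|\exp(A)|$.

In linear time, and with a constant factor in size, we can ensure that every
symbol is used and that every rule is either $A\to BC$ or $A\to B^s$ with
$s\ge3$. In the \emph{parse tree}, a node for $A\to B^s$ has $s$ children. This
tree has $O(n)$ nodes, and $c(A)$ denotes the number of those labeled $A$.

\begin{lemma}[{\cite[Thms.~A.1--A.3]{CEKNP20}; see also \cite{NOU24}}]
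\label{lem:access}
There is a structure of $O(\grl)$ words, built in $O(\grl\log n)$ time, that
(i) extracts any substring of $T$ of length $\ell$ in time $O(\ell+\log n)$;
(ii) extracts the prefix or the suffix of length $\ell$ of any $\exp(A)$ in time
$O(\ell)$; and (iii) computes $\phi$ on any substring of $T$ in time
$O(\log n)$.
\end{lemma}

\begin{observation}\label{obs:desc}
Every substring $W$ of $T$ has a \emph{descriptor} of $O(1)$ words from which it
can be extracted in time $O(|W|)$.
\end{observation}
\begin{proof}
Let $|W|\ge2$, and take the lowest parse tree node that covers an occurrence of
$W$. If its rule is $A\to BC$ or $A\to B^s$, then $W$ is a suffix of $\exp(B)$
followed by a prefix of $\exp(C)$ or of $\exp(B)^{s-1}$, respectively. We store
$A$ and the two lengths, and use Lemma~\ref{lem:access}(ii).
\end{proof}

At construction time, a descriptor is obtained in constant time with a lowest
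common ancestor query on the parse tree. Everything in this section also applies
to $\rev{T}$, which is generated by the reversed rules.

\section{Counting with Grammars}\label{sec:previous}

The standard grammar index \cite{CN12} charges each occurrence of $P$ to the
lowest parse tree node that covers it. For a rule $A\to BC$, it places a point
$(\rev{\exp(B)},\exp(C))$ on a grid whose two axes are sorted lexicographically.
For a cut $q$, the points whose coordinates start with $\rev{R_q}$ and $Q_q$
form a rectangle. Navarro \cite{Nav19} gives each point the weight $c(A)$, and
counts by adding up the weights in the $m-1$ rectangles. Each sum takes time
$O(\log^{2+\epsilon}\grl)$ in linear space \cite{Cha88}.

For a rule $A\to B^s$, Christiansen et al.~\cite{CEKNP20} use two points, with
second coordinates $\exp(B)$ and $\exp(B)^2$ and weights $c(A)$ and
$(s-2)\,c(A)$. The occurrences these points miss are those of periodic patterns,
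which they handle assuming $p(\exp(A))=|B|$. Navarro and Pacheco \cite{NP25}
remove this assumption by classifying the rules according to their shortest
period and adding further grids.

The cost of these indexes is the number of cuts times the cost of finding and
summing a rectangle. On locally consistent grammars $O(\log m)$ cuts suffice
\cite{CEKNP20,KNO24}, because the pattern is parsed like its occurrences except
near its ends. Bille et al.~\cite{BEGV18} reduce the cuts in a Lempel--Ziv index
in another way, storing many shifted copies of each boundary, which multiplies
the space. We will store only a constant number of points per rule.

\section{Our Solution}

Patterns of length $1$ are answered with a dictionary of symbol frequencies, so
let $m\ge2$. We first express $\occ(T)$ as a sum of terms of two kinds, and show
how to evaluate those of the periodic kind. We then reduce the number of cuts
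for the other kind, and finally the cost of each cut.

\subsection{Counting as a sum of terms}

For strings $X$ and $Y$, let
\begin{equation}\label{eq:cr}
  \cro(X,Y)=\occ(XY)-\occ(X)-\occ(Y).
\end{equation}
This is the number of cuts $q$ such that $R_q$ is a suffix of $X$ and $Q_q$ is a
prefix of $Y$. It depends only on the last $m-1$ symbols of $X$ and the first
$m-1$ symbols of $Y$, and it is zero if $X$ or $Y$ is empty. For positions
$a\le i\le e$ of $T$, we write $\cro(a,i,e)=\cro(T(a\dd i],T(i\dd e])$.

\begin{definition}
A \emph{crossing term} $(a,i,e,w)$ consists of positions $a\le i\le e$ of $T$
and an integer weight $w$. Its \emph{middle} is $i$ and its \emph{value} is
$w\cdot\cro(a,i,e)$.

A \emph{periodic term} $(\rho,x,y,w)$ consists of a root $\rho$ that occurs in
$T$, integers $0\le x<|\rho|$ and $y\ge x$, and an integer weight $w$. Its
\emph{length} is $y-x$. Its \emph{value} is $w\cdot\occ(\rho^\infty(x\dd y])$ if
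$2|\rho|\le m$, and zero otherwise.
\end{definition}

Weights may be negative. All weights and sums will be $n^{O(1)}$ in absolute
value. The next lemma uses the two points of Christiansen et al.\ for run-length
rules, and writes their error exactly as three periodic terms.

\begin{lemma}\label{lem:terms}
There is a set of $O(\grl)$ terms whose values add up to $\occ(T)$ for every
pattern of length $m\ge2$.
\end{lemma}
\begin{proof}
For each internal node of the parse tree, take $\occ$ of its expansion and
subtract $\occ$ of the expansions of its children. These differences add up to
$\occ(T)$, because the leaves contain no occurrence. The difference depends only
on the label $A$ of the node, so it suffices to express it with $O(1)$ terms and
multiply their weights by $c(A)$. We take the positions from one fixed node
labeled $A$.

For $A\to BC$ the difference is $\cro(\exp(B),\exp(C))$, a crossing term. For
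$A\to B^s$, let $\beta=\exp(B)$ and $o_t=\occ(\beta^t)$. By~\eqref{eq:cr},
$\cro(\beta,\beta^t)=o_{t+1}-o_t-o_1$, so the difference is
\[
  o_s-s\,o_1=\sum_{t=1}^{s-1}\cro(\beta,\beta^t)
  =\cro(\beta,\beta)+(s-2)\,\cro(\beta,\beta^2)+E,
\]
where
\[
  E=\sum_{t=2}^{s-1}\bigl(\cro(\beta,\beta^t)-\cro(\beta,\beta^2)\bigr)
   =o_s-(s-2)\,o_3+(s-3)\,o_2 .
\]
We create two crossing terms, and three periodic terms for $\beta^s$, $\beta^3$
and $\beta^2$ with weights $1$, $-(s-2)$ and $s-3$. Their root $\rho$ is that of
$\exp(A)$, so $|\rho|\le|\beta|$. If $2|\rho|\le m$, the values of the periodic
terms add up to $E$. Otherwise these values are zero by definition. In that case
$m<2|\beta|$, so $\cro(\beta,\beta^t)=\cro(\beta,\beta^2)$ for all $t\ge2$, and
$E=0$ as well.
\end{proof}

\subsection{Periodic terms}

Periodic terms need no geometric structure, because we can spend $O(m)$ time on
them.

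\begin{lemma}\label{lem:periodic}
A set of $N$ periodic terms can be stored in $O(N)$ words, in addition to
Lemma~\ref{lem:access}, so that their total value is computed in time $O(m)$.
\end{lemma}
\begin{proof}
We group the terms by root. A dictionary maps $\kappa(\rho)$ to the group of
$\rho$ and to a descriptor of $\rho$. At query time we compute the root $\rho$
of $P$, its length $p$, and the $\varphi\in[0\dd p-1]$ such that
$P=\rho^\infty(\varphi\dd\varphi+m]$. By Lemma~\ref{lem:root}, a term can have
nonzero value only if $2p\le m$ and its root is $\rho$. We find this group in
the dictionary, and verify its root in $O(p)$ time with the descriptor. If
$2p>m$ or there is no such group, the total is zero.

Terms of length less than $m$ have value zero. For a term $(\rho,x,y,w)$ of
length at least $m$, Lemma~\ref{lem:root} shows that the occurrences start at
the positions $t\in[x\dd y-m]$ with $t\equiv\varphi\pmod p$. Its value is
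therefore
\begin{equation}\label{eq:periodic}
  w\left\lfloor\frac{y}{p}\right\rfloor
  +w\left\lfloor\frac{(y\bmod p)-m-\varphi}{p}\right\rfloor
  -w\left\lfloor\frac{x-1-\varphi}{p}\right\rfloor .
\end{equation}
Define the \emph{summary} of a set of terms with root $\rho$ as the following
$2p+1$ numbers: the sum of $w\lfloor y/p\rfloor$ and, for each
$r\in[0\dd p-1]$, the total weight of the terms with $y\bmod p=r$ and the total
weight of the terms with $x=r$. If all the terms in the set have length at least
$m$, then~\eqref{eq:periodic} yields their total value from the summary in
$O(p)$ time.

We sort each group by decreasing length, and store the summary of its first $jp$
terms for every $j\ge1$ such that the group has at least $jp$ terms. This takes
$O(1)$ words per term. We also store the distinct lengths of the group in
increasing order, with their multiplicities. At most $m$ of those lengths are
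smaller than $m$, so a scan finds in $O(m)$ time the number $k$ of terms of
length at least $m$. We use the summary of the first $p\lfloor k/p\rfloor$ terms
(if $k\ge p$), and apply~\eqref{eq:periodic} to each of the other $k\bmod p$.
\end{proof}

\subsection{Choosing few cuts}

We need a locally consistent parsing that can be computed on $P$ without a
stored dictionary of blocks. We use a variant of known constructions. It
combines deterministic coin tossing \cite{CV86,MSU97} with the pausing of long
blocks \cite{BGP20,KRRW24,KNO24}, and names the blocks by their signatures. Its
analysis follows the lines of Kociumaka et al.~\cite{KNO24}.

Let $\ell_k=(9/8)^k$, $\alpha_0=0$, and
$\alpha_{k+1}=\alpha_k+3\lfloor\ell_k\rfloor$, so that $\alpha_k\le24\ell_k$. We
use only levels $k=O(\log\log n)$, for which these values are computed on the
fly in constant time per level.

For distinct integers $x,y\ge0$, let $\cv(x,y)$ be $2j$ plus bit $j$ of $y$,
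where $j$ is the lowest bit in which $x$ and $y$ differ. If $x\ne y\ne z$, then
$\cv(x,y)\ne\cv(y,z)$: if both values use the same $j$, then $y$ and $z$ differ
in bit $j$.

For a string $S$ with $|S|\le n$, we define sets of \emph{boundaries}
$B_0(S)\supseteq B_1(S)\supseteq\cdots$, starting with $B_0(S)=[0\dd|S|]$. The
substrings between consecutive boundaries of $B_k(S)$ are the \emph{blocks} of
level $k$. Such a block is \emph{short} if its length is at most $\ell_k$, and
\emph{long} otherwise. We number the boundaries of $B_k(S)$ consecutively, and
give each one a type:
\begin{itemize}
\item \emph{hard}, if it is $0$, or $|S|$, or an end of a long block;
\item \emph{equal}, if it separates short blocks $U$ and $V$ with
  $\kappa(U)=\kappa(V)$;
\item \emph{unequal}, if it separates short blocks $U$ and $V$ with
  $\kappa(U)\ne\kappa(V)$.
\end{itemize}
An unequal boundary $t$ has first color $c_1(t)=\cv(\kappa(U),\kappa(V))$. If
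$t-1$ is also unequal, then $c_1(t-1)\ne c_1(t)$, and $t$ has second color
$c_2(t)=\cv(c_1(t-1),c_1(t))$. Second colors of consecutive boundaries differ
whenever both are defined. First colors are $O(\log n)$, so second colors are
smaller than some integer $\chi=O(\log\log n)$. Let $\lambda=2\chi\ge2$.

The set $B_{k+1}(S)$ is obtained from $B_k(S)$ by removing, simultaneously,
\begin{enumerate}
\item[(R1)] every equal boundary, and
\item[(R2)] every boundary $t$ such that $t-2$, $t-1$, $t$ and $t+1$ are all
  unequal and $c_2(t)>\min(c_2(t-1),c_2(t+1))$.
\end{enumerate}

\begin{lemma}\label{lem:parse}
The following hold for all strings $S,S'$ and all levels $k$.
\begin{enumerate}
\item If $S(i-\alpha_k\dd i+\alpha_k]=S'(i'-\alpha_k\dd i'+\alpha_k]$, both
  ranges lying within their strings, then $i\in B_k(S)$ if and only if
  $i'\in B_k(S')$.
\item An interval of $z$ integers contains at most $25(z/\ell_k+1)$ elements of
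  $B_k(S)$.
\item Every block of level $k$ of $T$ has length at most $\lambda\ell_k$ or a
  period at most $\ell_k$.
\item The sets $B_0(S),\ldots,B_k(S)$ are computed in time $O(|S|+k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1--3 are clear for $k=0$. We show that they pass from $k$ to $k+1$.

\emph{Item 1.} Let $r=\lfloor\ell_k\rfloor$, and let the contexts of radius
$\alpha_{k+1}=\alpha_k+3r$ match. By induction, $B_k(S)$ and $B_k(S')$ agree
within distance $3r$ of $i$ and $i'$. If these two positions are not boundaries
of level $k$, we are done. Otherwise, walk from each of them over three blocks
to the left and two to the right, stopping in each direction at the first long
block. A long block is recognized by the absence of a boundary within distance
$r$, so the walks stay within distance $3r$ and see the same things in both
strings. The boundaries whose types matter are within distance $2r$, so they are
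not string ends. Rule (R1) depends only on the two adjacent blocks. Rule (R2)
does not apply if a long block is met, and otherwise it depends only on the
signatures of the five blocks. Hence $i$ and $i'$ are both removed or both kept.

\emph{Item 2.} Let $n_k$ be the number of boundaries of level $k$ in the
interval. At most $z/\ell_k+1$ long blocks start in the interval and at most as
many end in it, so it contains at most $2z/\ell_k+4$ hard boundaries. Among five
consecutive boundaries $t-2,\ldots,t+2$ that are not hard, one is removed.
Indeed, if none is equal, then (R2) removes whichever of $t$ and $t+1$ has the
larger second color. Forming $\lfloor n_k/5\rfloor$ disjoint groups of five, we
obtain
\[
  n_{k+1}\le\tfrac45n_k+\frac{2z}{\ell_k}+5
  \le\frac{22z}{\ell_k}+25\le\frac{25z}{\ell_{k+1}}+25 .
\]

\emph{Item 3.} A block of level $k+1$ is either a block of level $k$, or a
concatenation of short blocks whose separating boundaries were removed. A
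boundary removed by (R2) is not adjacent to an equal one, so all those
boundaries were removed by the same rule. If it is (R1), the short blocks are
equal strings, because $\kappa$ has no collisions in $T$; the new block then has
a period at most $\ell_k$. If it is (R2), the second colors of the removed
boundaries have no local minimum, so they strictly increase and then strictly
decrease. There are thus at most $2\chi-1$ of them, and the new block has length
at most $\lambda\ell_k$.

\emph{Item 4.} Each level takes constant time per boundary, and by item 2 the
levels have $O(|S|+k)$ boundaries in total.
\end{proof}

We now divide the pattern lengths into a constant number of \emph{classes}
$\Lambda<m\le L$. Let $d=\lceil4/\eta\rceil$, so that $b^d\ge\log^4n$. The
\emph{bounded} classes have $\Lambda=b^{j-1}$ and $L=b^j$, for $1\le j\le d$.
The \emph{last} class has $\Lambda=b^d$ and $L=n$. Each class gets its own data
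structures. The \emph{level} $K$ of a class is the largest $k$ such that
$\lambda\ell_k\le\Lambda$, or $0$ if there is no such $k$. Therefore
\begin{equation}\label{eq:level}
  K=O(\log\log n),\qquad \ell_K=\Omega(\Lambda/\lambda),\qquad
  \text{and}\quad\lambda\ell_K\le\Lambda\ \text{ if }K\ge1 .
\end{equation}

As on locally consistent grammars \cite{CEKNP20,KNO24}, we try the boundaries of
the top level together with those of lower levels that are close to the ends of
the pattern.

\begin{definition}
The set $\mathcal{C}(P)$ contains the cuts $q$ such that either $q\in B_K(P)$,
or for some $k<K$ it holds that $q\in B_k(P)$ and $\min(q,m-q)<\alpha_{k+1}$. A
crossing term is \emph{anchored} if its middle belongs to $B_K(T)$.
\end{definition}

\begin{lemma}\label{lem:cuts}
The set $\mathcal{C}(P)$ has $O(m/\ell_K+K+1)$ elements and is computed in time
$O(m)$. If $T(t\dd t+m]=P$, $i\in B_K(T)$, and $t<i<t+m$, then
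$i-t\in\mathcal{C}(P)$.
\end{lemma}
\begin{proof}
By item 2 of Lemma~\ref{lem:parse}, $|B_K(P)|=O(m/\ell_K+1)$, and each level
$k<K$ contributes $O(1)$ cuts because $\alpha_{k+1}\le27\ell_k$. The time
follows from item 4, since $\ell_K\le m$.

Let $q=i-t$, and let $k\le K$ be the largest level with
$\alpha_k\le\min(q,m-q)$. The contexts of radius $\alpha_k$ of $q$ in $P$ and of
$i$ in $T$ match. Since $i\in B_K(T)\subseteq B_k(T)$, item 1 gives
$q\in B_k(P)$. Either $k=K$, or $\min(q,m-q)<\alpha_{k+1}$ by the choice of $k$.
\end{proof}

\subsection{Anchoring the crossing terms}

By Lemma~\ref{lem:cuts}, anchored terms can be evaluated using only the cuts in
$\mathcal{C}(P)$. The terms of Lemma~\ref{lem:terms} come from an arbitrary
grammar and need not be anchored. The following lemma, which is the key to our
result, anchors them.

\begin{lemma}\label{lem:anchor}
Fix a class. Every crossing term can be replaced by at most four anchored
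crossing terms and three periodic terms, so that the total value is preserved
for all the patterns of the class.
\end{lemma}
\begin{proof}
Let $(a,i,e,w)$ not be anchored. Then $K\ge1$, and $i$ lies strictly inside a
block $T(i^-\dd i^+]$ of level $K$. Let $u=\max(a,i^-)$ and $v=\min(e,i^+)$, so
that $a\le u\le i\le v\le e$. We claim that
\begin{equation}\label{eq:move}
  \cro(a,i,e)=\cro(a,u,e)+\cro(u,v,e)-\cro(a,u,i)-\cro(i,v,e)+\cro(u,i,v).
\end{equation}
Write $o_{xy}=\occ(T(x\dd y])$. By~\eqref{eq:cr}, the right-hand side is
\begin{multline*}
  (o_{ae}-o_{au}-o_{ue})+(o_{ue}-o_{uv}-o_{ve})-(o_{ai}-o_{au}-o_{ui})\\
  -(o_{ie}-o_{iv}-o_{ve})+(o_{uv}-o_{ui}-o_{iv}),
\end{multline*}
which simplifies to $o_{ae}-o_{ai}-o_{ie}=\cro(a,i,e)$.

Consider the first four summands of~\eqref{eq:move}. Those with middle $u$ are
zero if $u=a$, and are anchored otherwise, because then $u=i^-$. Similarly,
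those with middle $v$ are zero if $v=e$ and anchored otherwise. We keep the
anchored ones, with weights $\pm w$.

The fifth summand counts occurrences inside the block. If the block has length
at most $\lambda\ell_K\le\Lambda<m$, it is zero. Otherwise, by item 3 of
Lemma~\ref{lem:parse}, the root $\rho$ of the block satisfies
$2|\rho|\le2\ell_K\le\lambda\ell_K<m$. The block is longer than $2|\rho|$, so
$\rho$ occurs in $T$. Then $w\cdot\cro(u,i,v)=w\,o_{uv}-w\,o_{ui}-w\,o_{iv}$ is
the total value of three periodic terms with root $\rho$.
\end{proof}

Consider now $N$ anchored crossing terms for a class. For each term
$(a,i,e,w)$, let $X$ be $T(a\dd i]$ restricted to its last $L$ symbols, and let
$Y$ be $T(i\dd e]$ restricted to its first $L$ symbols. The value of the term is
$w\cdot\cro(X,Y)$. By Lemma~\ref{lem:cuts}, every cut counted by $\cro(X,Y)$
belongs to $\mathcal{C}(P)$. The total value is therefore
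\begin{equation}\label{eq:sum}
  \sum_{q\in\mathcal{C}(P)}\quad
  \sum_{\substack{\text{terms such that }\rev{R_q}\text{ is a prefix of }\rev{X}\\
                  \text{and }Q_q\text{ is a prefix of }Y}} w .
\end{equation}
We build the compact trie $\mathcal{X}$ of the strings $\rev{X}$ and the compact
trie $\mathcal{Y}$ of the strings $Y$. Each term receives a distinct
$y$-coordinate in $[1\dd N]$, following the lexicographic order of the strings
$Y$, so that each node of $\mathcal{Y}$ corresponds to a $y$-interval. Each term
also receives its own leaf, attached to the node of $\rev{X}$ in $\mathcal{X}$.
An inner sum of~\eqref{eq:sum} then ranges over the leaves that descend from the
locus of $\rev{R_q}$ and whose $y$-coordinates lie in the interval of the locus
of $Q_q$. It remains to find the loci and to compute these sums.

\subsection{Finding the ranges}

From now on, an integer $\tau$ with $1\le\tau=O(\log n)$ trades space for time,
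and
\[
  f=\min(\lceil L/\tau\rceil,\lceil\log n\rceil).
\]
We verify all the weak prefix searches with a single extraction, as in earlier
indexes \cite{GGKNP14,BEGV18,CEKNP20}.

\begin{lemma}\label{lem:loci}
The compact trie of $N$ substrings of $T$, of length at most $L$, can be stored
in $O(N\tau)$ words, in addition to Lemma~\ref{lem:access}, so that the
following takes time $O(m+h(f+\log m))$. Given $h$ suffixes of $P$, we either
conclude that $P$ does not occur in $T$, or find for each suffix its locus or
that it has none.
\end{lemma}
\begin{proof}
We first show how to obtain the signature of a prefix of length $\ell\le m$ of a
stored string in time $O(f)$, and the prefix itself in time $O(\ell+f)$. If
$f=\lceil\log n\rceil$, we use Lemma~\ref{lem:access}. Otherwise we split each
string into at most $\tau$ pieces of length $f$, the last one possibly shorter.
For each piece we store a descriptor and the value of $\phi$ on the prefix that
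precedes it. The value of $\phi$ on any prefix is then obtained by extracting
one piece, and a prefix is extracted piece by piece.

For each given suffix $Q$, we obtain a node with Lemma~\ref{lem:weak}. Each node
records its string length and one stored string below it. We let $Q$
\emph{survive} if the string of the node has a prefix $Z_Q$ of length $|Q|$ and
$\kappa(Z_Q)=\kappa(Q)$. A suffix that has a locus survives, and its node is the
locus.

If there are survivors, we extract $Z_Q$ for the longest survivor $Q$ and
compare both strings. If they differ, then $Q$ does not occur in $T$, since it
collides with the substring $Z_Q$; hence $P$ does not occur either. If they are
equal, then $Q$ occurs in $T$, and so does every other survivor $Q'$, being a
suffix of $Q$. Then $\kappa(Z_{Q'})=\kappa(Q')$ implies $Z_{Q'}=Q'$, so the
survivors are exactly the suffixes that have a locus.
\end{proof}

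We apply the lemma to $\mathcal{Y}$, and to $\mathcal{X}$ with $\rev{T}$ and
$\rev{P}$. The leaves attached for the terms play no role in these searches.

\subsection{Summing the ranges}

We store sampled prefix sums and recover the remaining points one by one, as in
Chazelle's structure \cite{Cha88,Nav19}. A related principle, storing large
counts and reporting small ones, was recently used for other counting problems
on uncompressed texts \cite{BCLPV26,PT26}. Our gain comes from the choice of the
sampled intervals.

\begin{lemma}\label{lem:sample}
Consider $N=O(n)$ weighted points with distinct $x$-coordinates and distinct
$y$-coordinates in $[1\dd N]$. Let $\mathcal{I}$ be a family of $O(N)$
$x$-intervals such that each $x$ belongs to at most $\omega$ of them. With
$O(N\tau)$ words, built in $O(N(\omega+\log n))$ expected time, the total weight
in $I\times[y_1\dd y_2]$ is computed in time $O(b\lceil\omega/\tau\rceil)$ for
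any $I\in\mathcal{I}$.
\end{lemma}
\begin{proof}
Let $t=\lceil\omega/\tau\rceil$. For each $I$ we list its points by increasing
$y$ and sample every $t$-th one. A sample stores the total weight of the list up
to it, and the $y$-coordinates of the samples of $I$ go into a predecessor
structure. There are at most $N\omega/t\le N\tau$ samples. All the lists are
generated in $O(N\omega)$ time by scanning the points in order of $y$. We also
store the structure of Lemma~\ref{lem:report}, once, on all the points.

To sum over $I\times[1\dd y]$, we find the last sample of $I$ with coordinate
$y'\le y$, taking $y'=0$ and weight zero if there is none. Fewer than $t$ points
lie in $I\times[y'+1\dd y]$. We report them in time $O(bt)$ and add their
weights to that of the sample. A general query is the difference of two such
sums.
\end{proof}

\begin{lemma}\label{lem:sums}
Given a node of $\mathcal{X}$ and a $y$-interval, the total weight of the terms
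below the node and within the interval is computed
\begin{enumerate}
\item in time $O(b^2f)$, using $O(N\tau)$ words, in a bounded class;
\item in time $O(b\log^2n)$, using $O(N)$ words, in the last class.
\end{enumerate}
Both structures are built in $O(N\log n)$ expected time.
\end{lemma}
\begin{proof}
We decompose $\mathcal{X}$ into heavy paths \cite{ST83}: each internal node
continues its path in a child with the most leaves. The $x$-coordinate of a term
is the rank of its leaf in a depth-first traversal that visits that child first.
The leaves below any node then form an $x$-interval.

For item 2, we use Lemma~\ref{lem:sample} with $\tau=1$ on the dyadic intervals
of $[1\dd N]$. Then $\omega=O(\log n)$, and every interval is a disjoint union
of $O(\log n)$ dyadic ones.

For item 1, the tree has height at most $L+1\le b^d+1$, so each heavy path has
$k<b^{d+1}$ nodes. Let $I_1\subseteq\cdots\subseteq I_k$ be their intervals,
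from the bottom up. They share their left end, so the \emph{pieces} $J_1=I_1$
and $J_j=I_j\setminus I_{j-1}$ are consecutive intervals, and
$I_j=J_1\cup\cdots\cup J_j$. We put in $\mathcal{I}$ all the unions
\[
  J_{ub^e+1}\cup\cdots\cup J_{(u+1)b^e},
  \qquad 0\le e\le d,\quad u\ge0,\quad (u+1)b^e\le k .
\]
There are at most $2k$ of them for this path, and thus $O(N)$ overall. Writing
$j$ in base $b$ shows that $I_j$ is a disjoint union of at most
$(d+1)(b-1)=O(b)$ of those intervals.

The path from the root to a leaf meets at most $\min(L+2,1+\log N)$ heavy paths,
and only their intervals can contain the leaf. Each such path contributes at
most $d+1$ intervals that contain it. Hence $\omega=O(\min(L,\log n))$ and
$\lceil\omega/\tau\rceil=O(f)$. A query makes $O(b)$ calls to
Lemma~\ref{lem:sample}, each taking time $O(bf)$.
\end{proof}

\subsection{The final result}

We first put together the cost of the crossing terms of one class.

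\begin{lemma}\label{lem:class}
Given $N=O(n)$ anchored crossing terms for a class, we can compute their total
value, or conclude that $P$ does not occur in $T$,
\begin{enumerate}
\item in time $O(m+b^4f)$, using $O(N\tau)$ words, in a bounded class;
\item in time $O(m)$, using $O(N)$ words, in the last class.
\end{enumerate}
The space is in addition to Lemma~\ref{lem:access}, and the construction takes
$O(n\log n)$ expected time.
\end{lemma}
\begin{proof}
We evaluate~\eqref{eq:sum} with Lemmas~\ref{lem:cuts}, \ref{lem:loci}
and~\ref{lem:sums}. By~\eqref{eq:level}, there are
$O((m/\Lambda)\log\log n)$ cuts.

In a bounded class, $m/\Lambda\le b$, so there are $O(b^2)$ cuts, and
$\log m=O(b)$. Each cut costs $O(f+b)$ for its loci and $O(b^2f)$ for its sum.

In the last class we set $\tau=1$. Since $\Lambda\ge\log^4n$, there are
$O(m\log\log n/\log^4n)$ cuts. Each costs
$O(\log n+b\log^2n)\subseteq O(\log^3n)$, for a total of $O(m)$.

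After preprocessing $T$ and its parse tree, the tries and the structures of
Lemma~\ref{lem:sums} are built in $O(N\log n)$ expected time, and the pieces of
Lemma~\ref{lem:loci} in $O(N\tau)\subseteq O(N\log n)$ time.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T[1\dd n]$ be generated by an RLCFG of size $\grl$, and let $\epsilon>0$ be
a constant. There is an index of $O(\grl)$ words, built in $O(n\log n)$ expected
time, that counts the occurrences of any pattern $P[1\dd m]$ in $T$ in
worst-case time
\[
  O(m+\min(m,\log n)\log^\epsilon n).
\]
\end{theorem}
\begin{proof}
Let $\eta=\min(\epsilon,1)/8$ and $\tau=1$. For each of the $d+1=O(1)$ classes,
we take the terms of Lemma~\ref{lem:terms} and anchor the crossing ones with
Lemma~\ref{lem:anchor}. We store the resulting $O(\grl)$ terms with
Lemmas~\ref{lem:periodic} and~\ref{lem:class}. The parsing of $T$ is not stored.

A query selects the class of $m$ and adds the total values of both kinds of
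terms, which gives $\occ(T)$. It answers zero if Lemma~\ref{lem:class} concludes
that $P$ does not occur. In the last class the time is $O(m)$. In a bounded
class $L<bm$, so $f=O(b\min(m,\log n))$, and the time is
$O(m+b^5\min(m,\log n))$, where $b^5=O(\log^\epsilon n)$.

As for the construction, the signature functions take $O(n\log n)$ expected
time. For each class, parsing $T$ and finding the roots of its blocks take
$O(n)$ time. The root of a run-length rule $A\to B^s$ is found in $O(|A|)$ time.
These lengths add up to $O(n\log n)$, because a root-to-leaf path of the parse
tree has at most $\log n$ run-length nodes. Each term is then produced in
constant time, and the structure of Lemma~\ref{lem:periodic} is built by
sorting.
\end{proof}

\subsection{Optimal time}

Choosing $\tau=b^5$ would already remove the overhead of all but the shortest
patterns, using $O(\grl b^5)$ words. We can do better, because the bounded
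classes admit a number of terms that depends only on $\delta$. The counting
argument below is the one used for $\delta$-bounded grammars \cite{KNP23,KNO24}.

\begin{lemma}\label{lem:delta}
For a bounded class, $\occ(T)$ is the total value of
$O(\min(n,\delta b^2))$ anchored crossing terms plus a quantity that is computed
in time $O(m)$ from $O(\delta b^2)$ words, in addition to
Lemma~\ref{lem:access}. All of this is built in $O(n\log n)$ expected time.
\end{lemma}
\begin{proof}
Let $r=L+\alpha_K$. The \emph{context} of a boundary $i\in B_K(T)$ with
$r\le i\le n-r$ is $T(i-r\dd i+r]$. Each of the other boundaries is considered
to have a context of its own. By item 1 of Lemma~\ref{lem:parse}, the context of
$i$ determines the boundaries of level $K$ within distance $L$ of $i$.

We first show that there are $O(\delta b^2)$ distinct contexts. By item 2 of
Lemma~\ref{lem:parse} and~\eqref{eq:level}, an interval of $r$ positions
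contains $O(r/\ell_K+1)\subseteq O(b\lambda)\subseteq O(b^2)$ boundaries. This
accounts for the boundaries near the ends of $T$. For every other distinct
context, mark the center of its leftmost occurrence in $T$. The marked positions
are distinct, and they are boundaries by item 1. Partition $[0\dd n]$ into
intervals of $r$ positions. All but $O(1)$ of them lie within $[2r\dd n-2r]$. If
such an interval contains a marked position $i$, then for each of its $r$
positions $z$ the substring $T(z-2r\dd z+2r]$ covers $T(i-r\dd i+r]$, and so it
is also a leftmost occurrence. There are thus at most $d_{4r}/r\le4\delta$ such
intervals, each with $O(b^2)$ marked positions.

Now let $0=i_0<\cdots<i_h=n$ be the elements of $B_K(T)$.
Applying~\eqref{eq:cr} repeatedly,
\[
  \occ(T)=\sum_{j=1}^{h-1}\cro(i_{j-1},i_j,n)
          +\sum_{j=1}^{h}\occ(T(i_{j-1}\dd i_j]).
\]
The first sum consists of anchored terms. The strings $X$ and $Y$ of each term,
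restricted to $L$ symbols, are determined by the context of its middle. We merge
the terms with the same $X$ and $Y$ by adding their weights, which leaves
$O(\min(n,\delta b^2))$ of them.

If $K=0$, the second sum is zero. Otherwise only the blocks longer than
$\lambda\ell_K$ contribute to it. As in Lemma~\ref{lem:anchor}, each of them is
a periodic term $(\rho,x,y,1)$ with $2|\rho|<m$. A block of length at most $L$
is determined by the context of its right end. We merge equal blocks of this
kind and store the resulting $O(\delta b^2)$ terms with
Lemma~\ref{lem:periodic}.

The blocks longer than $L$ have length at least $m$ for every pattern of the
class, so a single summary per root suffices for them
(see the proof of Lemma~\ref{lem:periodic}). We store only the nonzero entries
of these summaries, under a dictionary of roots as in that lemma; they are still
evaluated in $O(m)$ time. Since $L\ge2|\rho|$, Lemma~\ref{lem:root} shows that
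the first $L$ symbols of such a block determine $(\rho,x)$, and that its last
$L$ symbols determine $(\rho,y\bmod|\rho|)$. These pairs are thus determined by
contexts, so there are $O(\delta b^2)$ nonzero entries and roots.

All the merges are done by sorting $O(n)$ tuples of signatures and integers.
\end{proof}

\begin{theorem}\label{thm:opt}
Let $T[1\dd n]$ have substring complexity $\delta$ and be generated by an RLCFG
of size $\grl$, and let $\epsilon>0$ be a constant. There is an index of
$O(\grl+\delta\log^\epsilon n)$ words, built in $O(n\log n)$ expected time, that
counts the occurrences of any pattern $P[1\dd m]$ in $T$ in worst-case time
$O(m)$.
\end{theorem}
\begin{proof}
Let $\eta=\min(\epsilon,1)/8$. The last class is handled as in
Theorem~\ref{thm:main}, with $O(\grl)$ words and in time $O(m)$.

For the bounded classes we use Lemma~\ref{lem:delta}, and store its crossing
terms using Lemma~\ref{lem:class} with $\tau=b^5$. This takes $O(\delta b^7)$
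words. Since $L<bm$, we have $f\le1+m/b^4$, so the query time is $O(m+b^4)$.
This is $O(m)$ if $m>b^4$.

For $m\le b^4$ we store the uncompacted trie of all the substrings of $T$ of
length at most $b^4$, with their numbers of occurrences and with hashed edges.
It has $1+\sum_{k\le b^4}d_k=O(\delta b^8)$ nodes, is built in $O(nb^4)$
expected time, and is traversed in time $O(m)$. The total space is
$O(\grl+\delta b^8)\subseteq O(\grl+\delta\log^\epsilon n)$.
\end{proof}

An RLCFG of size $O(D)$ can be built from $T$ in $O(n)$ expected time
\cite{KNO24}. Further, if $\delta\le n/2^{\log^\epsilon n}$, then
$D/\delta\ge\log^\epsilon n-\log\log n$, and hence
$\delta\log^\epsilon n=O(D)$. We obtain the following.

\begin{corollary}\label{cor:delta}
For every text $T[1\dd n]$ and constant $\epsilon>0$, there is an index of
$O(\delta\log\frac{n\log\sigma}{\delta\log n})$ words, built in $O(n\log n)$
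expected time, that counts in time $O(m+\min(m,\log n)\log^\epsilon n)$. If
$\delta\le n/2^{\log^\epsilon n}$, the time is $O(m)$ within the same space.
\end{corollary}

The last condition holds, for example, whenever $\delta\le n^{1-\Omega(1)}$.

\subsection{An application}

A \emph{$k$-MEM} of $P$ is a maximal substring $P[i\dd j]$ that occurs at least
$k$ times in $T$. Navarro \cite{Nav25} finds the $k$-MEMs by counting substrings
of $P$, and Navarro and Pacheco \cite{NP25} deduce time
$O(m^2\log^{2+\epsilon}\grl)$ within $O(\grl)$ space on any RLCFG. The first
bound below improves on theirs when $\log\grl=\log^{\Omega(1)}n$ or
$m\ge\log^{1+\epsilon}n$.

\begin{corollary}
Given $P[1\dd m]$ and $k\ge1$, the index of Theorem~\ref{thm:main} finds the
$k$-MEMs of $P$ in time $O(m^2+m\min(m,\log n)\log^\epsilon n)$, and that of
Theorem~\ref{thm:opt} finds them in time $O(m^2)$.
\end{corollary}
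\begin{proof}
Let $j(i)$ be the largest $j\ge i$ such that $P[i\dd j]$ occurs at least $k$
times, or $i-1$ if there is none. This function is nondecreasing, so a sliding
window computes all its values with $O(m)$ counting queries on substrings of
$P$. The $k$-MEMs are the nonempty substrings $P[i\dd j(i)]$ with $i=1$ or
$j(i-1)<j(i)$.
\end{proof}

\section{Conclusion}

We have reduced the time to count on an arbitrary RLCFG, in linear space, from
$O(m\log^{2+\epsilon}n)$ to $O(m+\min(m,\log n)\log^\epsilon n)$. This also
improves on the indexes that choose their own grammar. With
$O(\delta\log^\epsilon n)$ additional words the time is optimal. The grammar
serves only to write the count as a short signed sum and to give access to the
text; local consistency is imposed afterwards on the terms of that sum.

Two questions remain open. One is whether $O(m)$ time is possible within
$O(\grl)$ space for patterns shorter than $\log^{1+\epsilon}n$, where we are
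still up to a factor $\log^\epsilon n$ away. The other is whether a similar
speedup exists for locating. Our anchoring relies on cancellations between
terms, so it does not directly give a way to list the occurrences.

\end{document}
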